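\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sZ}{{\mathcal Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\red}{{\rm red}}
\newcommand{\divf}{{\rm div}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The decomposition theorem for 0-cycles on excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
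\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a reduced excellent scheme with an ample line bundle, and let $D$ be any nowhere dense closed subscheme. We show that the cohomological Chow group of 0-cycles on the double of $X$ along $D$ is $\CH_0(X|D)\oplus\CH_0(X)$. This is the form of the decomposition theorem expected by Gupta, Krishna and Rathore, and it needs neither a base field nor a condition on the singularities. For a divisor on a regular scheme the ample line bundle can be dropped, while for normal surfaces it cannot. We also prove the moving lemma for the Levine--Weibel Chow group which those authors asked for.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The double $S_X$ of a scheme $X$ along a closed subscheme $D$ is obtained by gluing two copies of $X$ along $D$. Binda and Krishna \cite{BK} discovered that the Kerz--Saito Chow group with modulus $\CH_0(X|D)$ \cite{KS} is a direct summand of $\CH_0(S_X)$ when $D$ is a divisor on a smooth quasi-projective variety over a perfect field. Here $\CH_0(S_X)$ is the lci variant of the Levine--Weibel Chow group \cite{LW}.

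The most general version known to us is due to Gupta, Krishna and Rathore \cite[Theorem~1.1]{GKR}. They take $X$ integral, quasi-projective over a field and regular in codimension one, and $D$ Cartier on the regular locus. They obtain a split exact sequence
\begin{equation}\label{eq:GKR}
0\to\CH_0(X|D)\to\CH_0(S_X)\to\CH_0(X,D)\to0 .
\end{equation}
Its last term is built from cycles and curves in good position with respect to $D$. They expect that it can be replaced by $\CH_0(X)$. They show this if $X$ is smooth, or a surface, or affine over an algebraically closed field \cite[Corollary~1.6]{GKR}. For projective $X$ over an algebraically closed field, they deduce it from a Riemann--Roch theorem of Levine, now available in \cite{Lev26}.

\subsection{Objective}
We prove the expected form of \eqref{eq:GKR} and examine which hypotheses it needs. The base field, the irreducibility, the regularity in codimension one and the Cartier condition can all be removed at once. Quasi-projectivity can be removed for divisors on regular schemes, but not on singular ones.

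\subsection{Main result}
The groups below are defined in \S\ref{sec:def}. In the setting of \cite{BK} and \cite{GKR} they are the groups of those papers (Corollary~\ref{cor:compare}). Let $\iota_\pm\colon X\to S_X$ be the two inclusions.

\begin{thm}\label{thm:main}
Let $X$ be a reduced, separated, excellent Noetherian scheme of finite dimension $d\ge1$, and let $D\subset X$ be a nowhere dense closed subscheme. Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ has an ample line bundle.
\item[(b)] $X$ is regular and $D$ is an effective Cartier divisor.
\end{enumerate}
Then there is a split exact sequence
\[
0\to\CH_0(X|D)\xrightarrow{\iota_{+*}}\CH_0(S_X)\xrightarrow{\iota_-^*}\CH_0(X)\to0 .
\]
\end{thm}

Case (a) covers all reduced quasi-projective schemes over a field, over $\Z$, or over a complete Noetherian local ring. Case (b) covers, for instance, smooth complete varieties which are not projective. Without (a) or (b) the statement is false, and so is the weaker statement \eqref{eq:GKR}.

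\begin{thm}\label{thm:counter}
There are a proper normal complex surface $X$ and a reduced curve $D\subset X$ such that the kernel of $\iota_{+*}\colon\CH_0(X|D)\to\CH_0(S_X)$ contains $\C^\times$, and $\CH_0(X)$ is not generated by points outside $D$.
\end{thm}

The last term in Theorem~\ref{thm:main} is identified by the following moving lemma. It also shows that case (a) holds for the Levine--Weibel groups.

\begin{thm}\label{thm:moving}
Let $X$ and $D$ be as in Theorem~\ref{thm:main}{\rm(a)}, and let $Y\supset X_\sing\cup D$ be a nowhere dense closed subset. Then the canonical maps
\[
\CH_0^{LW}(X,Y|D)\to\CH_0(X,Y|D)\to\CH_0(X|D)
\]
are isomorphisms.
\end{thm}

For $D=\emptyset$ this answers \cite[Question~5.7]{GKR} affirmatively. Apart from the cases recalled above, a moving lemma was known for $Y$ of codimension at least two \cite[\S2]{GhK}, and surjectivity was known over infinite fields \cite[\S1]{Lev26}. For the earlier comparisons of the Levine--Weibel and lci groups, see \cite{BKS}, \cite{GhK} and the summary in \cite[Appendix~B]{Lud}.

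\subsection{Application I: curves which suffice for rational equivalence}
Like Levine and Weibel, we allow non-reduced curves. We also allow curves with modulus to pass through $X_\sing$. Much smaller classes of curves give the same groups.

\begin{cor}\label{cor:compare}
Let $X$ and $D$ be as in Theorem~\ref{thm:main}{\rm(a)}.
\begin{enumerate}
\item If $X$ is quasi-projective over a field, the relations in $\CH_0(X)$ are generated by reduced curves which are finite and lci over $X$.
\item Suppose that $A\supset X_\sing$ is a closed subset of codimension $\ge2$. Then $\CH_0(X|D)$ is the group of 0-cycles on $X\setminus(D\cup A)$, modulo the divisors of functions with modulus $D$ on integral normal curves over $X$ which miss $A$ and do not map into $D$.
\item If in {\rm(2)} the scheme $X$ is quasi-projective over an infinite field, one may use instead the integral curves $C\subset X$, not contained in $D$, which miss $A$, are regular along $D$, and meet $(D_\red)_\reg$ in a regular scheme.
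\end{enumerate}
\end{cor}

By (2), the groups $\CH_0(X|D;A)$ of \cite{GKR} do not depend on $A$. Part (3) gives the isomorphism expected in \cite[Remark~2.1]{GKR}, which is proved there for surfaces.

\subsection{Application II: gluing two different schemes}
Part of the sequence survives for an arbitrary union.

\begin{cor}\label{cor:glue}
Let $S$ be a reduced excellent scheme of dimension $d\ge1$ with an ample line bundle. Suppose that $S=X_1\cup X_2$, where the $X_i$ are reduced unions of irreducible components, of dimension $d$ and without a common component. Let $D=X_1\cap X_2$. Then there is an exact sequence
\[
\CH_0(X_1|D)\to\CH_0(S)\to\CH_0(X_2)\to0 .
\]
\end{cor}

The first map need not be injective: take for $S$ a chain of three complex projective lines and for $X_1$ the middle one.

\subsection{Overview of proofs}
The proofs in \cite{BK} and \cite{GKR} reduce to surfaces by Bertini theorems. We use instead a presentation of rational equivalence in which no curves appear (Theorem~\ref{thm:pres}). The relations with modulus $D$ are generated by differences of two zero-dimensional complete intersections whose equations agree on $D$. Such a pair is the same thing as one complete intersection on $S_X$, so the Levine--Weibel group of the double decomposes at once. In \S\ref{sec:double} we deduce this, and we pass to the lci groups by constructing a push-forward along $\P^1_X\to X$. The moving lemma is proved in \S\ref{sec:moving}. The remaining statements are proved in \S\ref{sec:final}. Bertini's theorem is needed only for Corollary~\ref{cor:compare}.

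Several devices come from earlier work. Enlarging a Cartier curve to a complete intersection, and exchanging a function with an equation of its curve, go back to Levine \cite{Lev85} and are used in \cite{BS,BK,GKR}. Changing one equation at a time is familiar from Mennicke symbols and Euler class groups. The induction on the degree in Proposition~\ref{prop:push} is modelled on the construction of norms in Milnor $K$-theory by Bass--Tate and Kerz. Embedding a finite curve in a projective bundle, and the pro-$\ell$ argument for finite fields, are taken from \cite{BK}. The counterexample starts from a surface of Schr\"oer \cite{Sch}.

\subsection{Notations}
Schemes are Noetherian and separated, and intersections of subschemes are scheme-theoretic. We write $X_\sing$ for the non-regular locus. The \emph{height} of $x\in X$ is $\dim\sO_{X,x}$. A subset has \emph{codimension $\ge c$} if all its points have height $\ge c$. If $\dim X\le d$, a closed subset of codimension $\ge d$ is a finite set of closed points, and a subset of codimension $\ge d+1$ is empty.

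We write $V(s_1,\dots,s_r)$ for the zero scheme of sections of line bundles, and $X_u=X\setminus V(u)$. We use two standard facts about an ample line bundle $L$. Every finite subset of $X$ has arbitrarily small affine neighborhoods $X_u$ with $u\in H^0(X,L^m)$, $m>0$. A section of a coherent sheaf over $X_u$ extends to $X$ after multiplication by any large power of $u$.

A morphism is \emph{lci} at a point if near it the morphism is a regular immersion followed by a smooth morphism. This condition is independent of the factorization and stable under composition and flat base change. It holds for all morphisms of finite type between regular schemes.

\section{Chow groups with and without modulus}\label{sec:def}

\subsection{Curves and divisors}
A \emph{pair of dimension $d\ge1$} consists of a scheme $X$ with $\dim X\le d$ and a nowhere dense closed subset $Y$. Let $\sZ_0(X,Y)$ be the free abelian group on the points of height $d$ of $X\setminus Y$.

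A \emph{curve over $(X,Y)$} is a finite morphism $\nu\colon C\to X$ which sends each generic point of $C$ to a point of height $d-1$ outside $Y$. Then $\dim C\le1$ and $\nu^{-1}(Y)$ is finite. Let $\Sigma_C$ consist of $\nu^{-1}(Y)$ and the generic points of $C$, and let $\sO_{C,Y}$ be the semilocal ring of $C$ at $\Sigma_C$. For a function $f$ which is invertible at the generic points $\eta$ of $C$, put
\[
\divf_C(f)=\sum_\eta {\rm length}(\sO_{C,\eta})\,\nu_*\divf\bigl(f|_{\ov{\{\eta\}}}\bigr).
\]
Isolated points of $C$ contribute zero. The cycle $\nu_*\divf(f|_{\ov{\{\eta\}}})$ is the divisor of the norm of $f(\eta)$ on the closure of $\nu(\eta)$ \cite[Proposition~1.4, Appendix~A]{Ful}. So $\divf_C(f)$ does not change if $C$ is modified away from its generic points.

The curve is \emph{good} if $\nu$ is lci at the points of $\nu^{-1}(Y)$. It is \emph{Cartier} if it is good and $\nu$ is a closed immersion.

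\subsection{The Chow groups}
Let $D$ be a closed subscheme of $X$ supported in $Y$. A unit $f\in\sO_{C,Y}^\times$ has \emph{modulus $D$} if $f-1\in\sI_D\sO_{C,Y}$. Let $\sR_0(X,Y|D)\subset\sZ_0(X,Y)$ be generated by the cycles $\divf_C(f)$ with $C$ good and $f$ of modulus $D$. Let $\sR_0^{LW}(X,Y|D)$ be the subgroup obtained from Cartier curves. The quotients of $\sZ_0(X,Y)$ are denoted by $\CH_0(X,Y|D)$ and $\CH_0^{LW}(X,Y|D)$. We omit $D$ when it is empty. For $X$ reduced and excellent of dimension $d$, and $D$ nowhere dense, we set
\[
\CH_0(X)=\CH_0(X,X_\sing),\qquad \CH_0(X|D)=\CH_0(X,X_\sing\cup D\,|\,D).
\]

We call $(X,Y)$ an \emph{ample pair} if $X$ is reduced and excellent, $X$ has an ample line bundle, and $Y\supset X_\sing$. The non-Cohen--Macaulay locus of $X$ is then a closed subset of $Y$ of codimension $\ge2$. The scheme $P_n=(\P^1)^n_X$, with the inverse image $Y_n$ of $Y$, is an ample pair of dimension $d+n$.

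\begin{lem}\label{lem:embed}
Let $\nu\colon C\to X$ be a curve over an ample pair $(X,Y)$. For some $n$ there are a curve $C'\subset P_n$ over $(P_n,Y_n)$ and an $X$-isomorphism between neighborhoods of $\Sigma_C$ and $\Sigma_{C'}$. In particular, $C'$ is Cartier if $C$ is good.
\end{lem}
\begin{proof}
Let $V\subset X$ be an affine open set containing $\nu(\Sigma_C)$, and embed $\nu^{-1}(V)$ in ${\mathbb A}^n_V$. It is finite over $V$, hence closed in $(\P^1)^n_V$. Let $C'$ be its schematic closure in $P_n$. The image of $C'$ is $\nu(C)$, so $C'\cap Y_n$ lies over $V$. The generic points of $C'$ are closed in their fibers, so they have height $d-1+n$.
\end{proof}

\subsection{The double}
For any closed subscheme $D$ of any scheme $X$, the double is $S_X=\Spec_X(\sO_X\times_{\sO_D}\sO_X)$. The projection $\Delta\colon S_X\to X$ is finite, and it is flat if $D$ is a Cartier divisor. For a line bundle $M$ on $X$,
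\begin{equation}\label{eq:sections}
H^0(S_X,\Delta^*M)=\{(s^+,s^-)\in H^0(X,M)^{\oplus2} : s^+|_D=s^-|_D\}.
\end{equation}
If $D$ is supported in $Y$, put $Y_S=\Delta^{-1}(Y)$. Then $S_X\setminus Y_S$ consists of two copies of $X\setminus Y$, so $\sZ_0(S_X,Y_S)=\sZ_0(X,Y)^{\oplus2}$. On cycles, $\iota_{+*}(\alpha)=(\alpha,0)$ and $\iota_-^*(\alpha,\beta)=\beta$.

If $(X,Y)$ is an ample pair, so is $(S_X,Y_S)$. If $X$ is reduced and $D$ is nowhere dense, then $(S_X)_\sing=\Delta^{-1}(X_\sing\cup D)$, because the local rings of $S_X$ along $D$ are not domains.

\section{Cartier curves and complete intersections}

\subsection{Choosing sections}
\begin{lem}\label{lem:avoid}
Let $M$ be an ample line bundle on $X$, let $Z\subset X$ be a closed subscheme, and let $\Pi\subset X\setminus Z$ be finite. For all $N\gg0$ and all $s\in H^0(X,M^N)$, there is $t\in H^0(X,M^N)$ with $t|_Z=s|_Z$ which vanishes at no point of $\Pi$.

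If $X$ is of finite type over an infinite field $k$, we may also require that $V(t)$ meet finitely many given regular locally closed subschemes of $X\setminus Z$ in regular schemes.
\end{lem}
\begin{proof}
Number the points of $\Pi$ so that $p_i\notin\ov{\{p_j\}}$ for $j<i$. For $N\gg0$ there is a section of $M^N$ which vanishes on $Z$ and at $p_1,\dots,p_{i-1}$ but not at $p_i$. For $i=1,2,\dots$ in turn, add it to the current section if the latter vanishes at $p_i$.

In the second situation, for $N\gg0$ a finite-dimensional subspace $\Lambda\subset H^0(X,\sI_Z\otimes M^N)$ defines an immersion of $X\setminus Z$ in a projective space. So does $\Lambda+ks$. Take a general member of $\Lambda+ks$, scaled to lie in $s+\Lambda$, and apply Bertini's theorem for regularity. That theorem holds over every infinite field. Indeed, by a dimension count over $\ov k$, the equation of a general hyperplane lies in $\fm_x^2$ at no closed point $x$ of a given subscheme.
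\end{proof}

Let $T\subset X$ be closed. We say that sections $t_1,\dots,t_r$ \emph{cut $T$ away from $Z$} if, for each $c$ such that $T$ has codimension $\ge c$, the set $(T\cap V(t_1,\dots,t_r))\setminus Z$ has codimension $\ge c+r$. This holds if each $t_i$ vanishes at no generic point of $(T\cap V(t_1,\dots,t_{i-1}))\setminus Z$.

\begin{lem}\label{lem:lift}
Let $L$ be ample and let $u\in H^0(X,L^m)$, with $m>0$ and $X_u$ affine. Let $Z$ be a closed subscheme and $a_1,\dots,a_r\in\sO(Z\cap X_u)$. For all sufficiently divisible $N$ there are $t_1,\dots,t_r\in H^0(X,L^{mN})$, with $t_i=a_iu^N$ on $Z\cap X_u$, which cut finitely many given closed subsets away from $Z$.
\end{lem}
\begin{proof}
We choose sections $b_i,u_i$ inductively. Lift $a_i$ to $X_u$. For large $e_i$, the product $a_iu^{e_i}$ extends to $X$. Apply Lemma~\ref{lem:avoid} to this extension and to $u^{e_i}$. We get sections $b_i$ and $u_i$, with the same respective restrictions to $Z$, which vanish at no generic point of $(T\cap V(b_1u_1,\dots,b_{i-1}u_{i-1}))\setminus Z$ for each given subset $T$. If every $e_i$ divides $N$, take $t_i=b_iu_i^{N/e_i-1}$.
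\end{proof}

\begin{lem}\label{lem:ci}
Let $(X,Y)$ be a pair of dimension $d$, let $L$ be ample, and let $C\subset X$ be a curve over $(X,Y)$. Let $\Sigma\subset\Sigma_C$ contain the generic points, and assume that $\sI_C$ is generated by $d-1$ elements at each point of $\Sigma$.
\begin{enumerate}
\item For all sufficiently divisible $N$ there are $s_1,\dots,s_{d-1}\in H^0(X,L^N)$ such that $C'=V(s_1,\dots,s_{d-1})$ is a curve over $(X,Y)$ which contains $C$ and equals $C$ near $\Sigma$. They may be chosen to cut finitely many given closed subsets away from $C$.
\item Let $\sJ$ be the annihilator of $\sI_C/\sI_{C'}$, let $D$ be supported in $Y$, and let $f\in1+\sJ\sI_D\sO_{C,Y}$. For all sufficiently divisible $N'$ there are $t,t'\in H^0(X,L^{N'})$ with $t|_D=t'|_D$ such that $t'$ vanishes nowhere on $\Sigma_{C'}$, and $t/t'$ restricts to $f$ on $C$ and has value $1$ on $\Sigma_{C'}\setminus C$.
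\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose an affine $X_u$ containing $\Sigma$ and the associated points of $C$. By the Chinese remainder theorem and Nakayama's lemma, some $a_1,\dots,a_{d-1}\in\sI_C(X_u)$ generate $\sI_C$ at every point of $\Sigma$. Apply Lemma~\ref{lem:lift} with $Z=V(\sI_C^2)$, including $X$ and $Y$ among the subsets. The resulting sections vanish on $C\cap X_u$, hence on $C$, and they generate $\sI_C$ near $\Sigma$. Moreover $C'$ has codimension $\ge d-1$ and $C'\cap Y$ has codimension $\ge d$. By Krull's theorem the generic points of $C'$ have height exactly $d-1$.

(2) Let $A$ be the semilocal ring of $X$ at $\Sigma_{C'}$. As $\Sigma_{C'}\cap C=\Sigma_C$, we have $A/\sI_CA=\sO_{C,Y}$. So $f-1$ lifts to a section $g$ of $\sJ\sI_D$ over an affine $X_v\supset\Sigma_{C'}$. For $e\gg0$, extend $v^eg$ to a global section $w$ of a twist of $\sJ\sI_D$. Put $t'=v^e$ and $t=v^e+w$. These work because $\sJ=\sI_{C'}$ outside $C$.
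\end{proof}

\subsection{Systems of equations}
Let $(X,Y)$ be a pair of dimension $d$ with $X\setminus Y$ Cohen--Macaulay. Let $s=(s_1,\dots,s_d)$ be sections of line bundles such that $V(s)$ has codimension $\ge d$ and consists of Cohen--Macaulay points of $X$. Put
\[
[s]=\sum_x{\rm length}(\sO_{V(s),x})\,[x].
\]
We call $s$ a \emph{system} if $V(s)\cap Y=\emptyset$. Since $s$ is a regular sequence at each of its zeros, raising an entry to the $N$-th power multiplies $[s]$ by $N$. For the same reason, if $C=V(s_1,\dots,s_{d-1})$ is a curve and $t,t'$ are sections of one line bundle, then
\begin{equation}\label{eq:div}
\divf_C(t/t')=[s_1,\dots,s_{d-1},t]-[s_1,\dots,s_{d-1},t']
\end{equation}
whenever the right side is defined \cite[Lemma~A.2.7]{Ful}.

The next proposition is the key step. For the sake of the induction, $X$ is not assumed to be reduced.

\begin{prop}\label{prop:rigid}
Let $\dim X\le d$, and let $B\subset Y\subset W$ be closed subsets such that $W$ has codimension $\ge1$, $B$ has codimension $\ge2$, and $X\setminus B$ is Cohen--Macaulay. Let $D$ be a closed subscheme supported in $Y$. Let $\sR'\subset\sZ_0(X,Y)$ be generated by the cycles $\divf_C(f)$, where $C\subset X$ is a regularly embedded curve over $(X,W)$ which misses $B$, and $f\in\sO_{C,Y}^\times$ has modulus $D$.

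Let $s,s'$ be systems on $(X,Y)$ such that $s_i$ and $s_i'$ are sections of the same ample line bundle $M_i$ and $s_i|_D=s_i'|_D$ for all $i$. Then $[s]-[s']\in\sR'$.

If $X$ is of finite type over an infinite field and $T_1,\dots,T_m$ are regular locally closed subschemes, it suffices to use curves $C$ for which each $C\cap T_j$ is regular outside a finite set of closed points of $X\setminus Y$.
\end{prop}
\begin{proof}
We use induction on $d$. If $d=1$, then $B=\emptyset$, and we take $C=X$ and $f=s_1/s_1'$. Let $d\ge2$. It suffices to show, for each prime $p$, that the class of $[s]-[s']$ modulo $\sR'$ is killed by an integer prime to $p$. All exponents below are chosen prime to $p$.

\emph{Step 1: putting $s_1$ and $s_1'$ in general position.} Let $\Pi$ be the finite set consisting of the points of height $0$ of $X$, the points of height $1$ lying in $W$, and the points of height $2$ lying in $B$. It misses $V(s)$ and $V(s')$, since $d\ge2$ and $B\subset Y$.

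By \eqref{eq:sections}, $\sigma_i=(s_i,s_i')$ is a section of the ample bundle $\Delta^*M_i$ on $S_X$. Let $Z=V(\sigma_2,\dots,\sigma_d)$. Lemma~\ref{lem:avoid} gives a section $(a,a')$ which equals some power $\sigma_1^N$ on $Z$ and vanishes nowhere on $\Delta^{-1}(\Pi)\setminus Z$. It does not vanish on $\Delta^{-1}(\Pi)\cap Z$ either, because $\sigma_1$ does not. We have $a|_D=a'|_D$ and
\[
[a,s_2,\dots,s_d]=N[s],\qquad[a',s_2',\dots,s_d']=N[s'].
\]
So we may assume that $s_1$ and $s_1'$ vanish nowhere on $\Pi$.

Put $H=V(s_1)$ and $H'=V(s_1')$. Heights in $H$ are one less than in $X$, and $H\setminus B$ is a Cartier divisor in the Cohen--Macaulay scheme $X\setminus B$. Thus $H$, with its intersections with $B,Y,W,D$, satisfies the hypotheses in dimension $d-1$, and its group $\sR'$ is contained in that of $X$. The same is true of $H'$.

\emph{Step 2: choosing common remaining equations.} Put $D_1=D\cap H=D\cap H'$. Using Lemma~\ref{lem:avoid} successively, choose $t_i\in H^0(X,M_i^{N_i})$ for $2\le i\le d$, with $t_i=s_i^{N_i}$ on $D_1$, which cut the sets
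\[
X,\quad W,\quad B,\quad H\cup H',\quad (H\cup H')\cap Y
\]
away from $D_1$. Put $t=(t_2,\dots,t_d)$ and $C=V(t)$. Then $C\cap D_1\subset V(s)\cap Y=\emptyset$. Hence $C$ has codimension $\ge d-1$, it meets $W$ and $H\cup H'$ in codimension $\ge d$, and it misses $B$ and $(H\cup H')\cap Y$. It follows that $C$ is a regularly embedded curve over $(X,W)$ and that $(s_1,t)$ and $(s_1',t)$ are systems. By \eqref{eq:div},
\[
[s_1,t]-[s_1',t]=\divf_C(s_1/s_1')\in\sR'.
\]
On $H$, the systems $t$ and $(s_2^{N_2},\dots,s_d^{N_d})$ agree along $D_1$. By induction, $[s_1,t]\equiv N_2\cdots N_d\,[s]$ modulo $\sR'$. Working on $H'$ gives $[s_1',t]\equiv N_2\cdots N_d\,[s']$. This proves the first assertion.

For the last assertion, use the second part of Lemma~\ref{lem:avoid} in both steps. In Step 1, apply it to the schemes $\iota_\pm(T_j)\setminus Z$. Then $(T_j\cap H)\setminus V(s)$ and $(T_j\cap H')\setminus V(s')$ are regular, and we use them in the induction. In Step 2, apply it to $(T_j\cap V(t_2,\dots,t_{i-1}))\setminus D_1$. Then $C\cap T_j$ is regular.
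\end{proof}

\subsection{A presentation of rational equivalence}
\begin{thm}\label{thm:pres}
Let $(X,Y)$ be an ample pair, $L$ an ample line bundle, and $D$ a closed subscheme supported in $Y$. Then $\sR_0^{LW}(X,Y|D)$ is generated by the cycles $[s]-[s']$, where $s,s'$ are systems with
\[
s_i,s_i'\in H^0(X,L^{n_i}),\quad n_i>0,\quad s_i|_D=s_i'|_D\qquad(1\le i\le d).
\]
It also equals the group $\sR'$ of Proposition~\ref{prop:rigid}, for every allowed choice of $B$ and $W$.
\end{thm}
\begin{proof}
One allowed choice is the non-Cohen--Macaulay locus for $B$, and $W=Y$. For any choice, the cycles $[s]-[s']$ lie in $\sR'\subset\sR_0^{LW}(X,Y|D)$. It remains to express $\divf_C(f)$ through such cycles when $C$ is Cartier and $f$ has modulus $D$.

Treat separately the components of $C$ which miss $Y$, with their reduced structure, and the schematic closure of their complement. Since $X\setminus Y$ is regular, each of these curves is lci at all points of its set $\Sigma_C$. Its ideal is generated there by $d-1$ elements. Apply Lemma~\ref{lem:ci} with $\Sigma=\Sigma_C$. Then $\sJ\sO_{C,Y}$ is the unit ideal, so part (2) applies to $f$. Now $\divf_C(f)=\divf_{C'}(t/t')$ has the required form by \eqref{eq:div}.
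\end{proof}

\section{Relations on the double and the push-forward map}\label{sec:double}
In this section $(X,Y)$ is an ample pair of dimension $d$, $L$ is an ample line bundle, and $D$ is supported in $Y$.

\subsection{Relations on the double}
\begin{prop}\label{prop:dec}
A cycle $(\alpha,\beta)$ lies in $\sR_0^{LW}(S_X,Y_S)$ if and only if $\beta\in\sR_0^{LW}(X,Y)$ and $\alpha-\beta\in\sR_0^{LW}(X,Y|D)$.
\end{prop}
\begin{proof}
We apply Theorem~\ref{thm:pres} to all three groups. By \eqref{eq:sections}, a system on $S_X$ in powers of $\Delta^*L$ is a pair $(s^+,s^-)$ of systems on $X$ which agree on $D$. Its cycle is $([s^+],[s^-])$. So $\sR_0^{LW}(S_X,Y_S)$ is generated by cycles
\[
(\alpha,\beta)=([s^+]-[t^+],\,[s^-]-[t^-]).
\]
These satisfy both conditions, since $\alpha-\beta=([s^+]-[s^-])-([t^+]-[t^-])$.

Conversely, let $s,t$ be systems on $X$ of the same degrees, and put $\gamma=[s]-[t]$. Comparing the systems $(s,s)$ and $(t,t)$ shows that $(\gamma,\gamma)$ is a relation on $S_X$. If $s|_D=t|_D$, comparing $(s,t)$ and $(t,t)$ shows that $(\gamma,0)$ is a relation.
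\end{proof}

\subsection{Push-forward along a projective line}
\begin{prop}\label{prop:push}
Let $\pi\colon P=\P^1_X\to X$ be the projection and $Y_P=\pi^{-1}(Y)$. Then $\pi_*\sR_0^{LW}(P,Y_P)\subset\sR_0^{LW}(X,Y)$.
\end{prop}
\begin{proof}
Let $C\subset P$ be a Cartier curve and $f\in\sO_{C,Y_P}^\times$. We use induction on
\[
n=\max_{y\in Y}\ \dim_{k(y)}\sO(C_y),
\]
where $C_y$ is the fiber over $y$. A component of $C$ which misses $Y_P$ is either a fiber of $\pi$ or finite over a curve which misses $Y$. Its contribution to $\pi_*\divf_C(f)$ is zero or the divisor of a norm. So we may assume that every component meets $Y_P$. Then $C$ is finite over $X$ and lci along $\Sigma_C$. Let $Z_0\subset X$ be its schematic image and put $A=\sO_{Z_0,Y}$. The ring $\sO_{C,Y_P}$ is finite over $A$, and the maximal ideals of $A$ are the points of $Z_0\cap Y$.

If $n\le1$, then $A=\sO_{C,Y_P}$ by Nakayama's lemma. So $Z_0$ is Cartier and $\pi_*\divf_C(f)=\divf_{Z_0}(f)$. If $d=1$, then along $Y_P$ the curve $C$ is defined by one equation which is nonzero on the fibers, so it is flat over $X$ there. Hence $Z_0=X$ near $Z_0\cap Y$, and $\pi_*\divf_C(f)$ is the divisor on $Z_0$ of the norm of $f$, which is a unit of $A$. From now on let $n\ge2$ and $d\ge2$.

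\emph{Step 1: two complete intersections.} Let $z_0,z_1$ be the coordinates on $\P^1$. The closed sets
\[
W_1=Y_P\cup V(z_0)\cup\pi^{-1}(Z_0),\qquad W_2=(Y_P\cap V(z_0))\cup\pi^{-1}(Z_0\cap Y)
\]
have codimension $\ge1$ and $\ge2$ respectively. Lemmas~\ref{lem:ci}(1) and~\ref{lem:lift} give two $d$-tuples $F,F^0$ of sections of one ample line bundle on $P$ with the following properties. The curve $V(F)$ contains $C$ and equals it near $\Sigma_C$. The tuple $F$ cuts $P,W_1,W_2$ away from $C$, and $F^0$ cuts them everywhere.

Let $Q$ be the closure of $(V(F)\setminus C)\cup V(F^0)$, with reduced structure. It is a curve with no generic point in $W_1$. It misses $W_2$, because $W_2\subset Y_P$ and $V(F)=C$ near $C\cap Y_P$. Put $Z_1=\pi(Q)$. It follows that
\[
\Sigma_Q\cap V(z_0)=\emptyset,\qquad\pi(\Sigma_Q)\cap Z_0=\emptyset,\qquad\pi(\Sigma_C)\cap Z_1=\emptyset .
\]
For the last equality, note that each point of $\pi(\Sigma_C)$ specializes to a point of $Z_0\cap Y$.

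\emph{Step 2: writing $f$ as a ratio of forms of degree $n-1$.} For $y\in Z_0\cap Y$, the forms of degree $n-1$ over $k(y)$ surject onto $H^0(C_y,\sO(n-1))$. By Nakayama's lemma, the forms of degree $n-1$ over $A$ surject onto the sections of $\sO(n-1)$ on the semilocal scheme $\Spec\sO_{C,Y_P}$. This line bundle is trivial. So there are such forms $\gamma,\gamma'$, vanishing nowhere on $\Sigma_C$, with $f=\gamma/\gamma'$.

Choose an affine $X_u\supset\pi(\Sigma_C\cup\Sigma_Q)$ which misses $Z_0\cap Z_1$, such that the coefficients of $\gamma,\gamma'$ are regular on $Z_0\cap X_u$. Put $Z=Z_0\cup Z_1$, and extend both forms to $Z\cap X_u$ by taking $z_0^{n-1}$ over $Z_1$. Apply Lemma~\ref{lem:lift} to the $n$ coefficients of $\gamma$, and with the same exponent to those of $\gamma'$. We obtain sections $G,G'$ of one bundle $\pi^*L^e\otimes\sO(n-1)$, and the coefficients of each cut $X$ and $Y$ away from $Z$. The sections $G,G'$ vanish nowhere on $\Sigma_C\cup\Sigma_Q$, and $G/G'$ is $f$ on $C$ and $1$ on $Q$. By \eqref{eq:div}, we have $\divf_C(f)=[F,G]-[F,G']$ and $[F^0,G]=[F^0,G']$. Therefore
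\[
\divf_C(f)=\bigl([F,G]-[F^0,G]\bigr)-\bigl([F,G']-[F^0,G']\bigr).
\]
By symmetry it suffices to treat the first bracket.

\emph{Step 3: passing to $H=V(G)$.} Let $K\subset X$ be the common zero set of the coefficients of $G$. It misses $Z\cap Y$, since $Z\cap Y\subset\pi(\Sigma_C\cup\Sigma_Q)$. So $K\cap Y$ has codimension $\ge n+1\ge3$. Also $K$ has codimension $\ge1$, because $Z$ does. Thus $G$ is nonzero on the fibers over the generic points of $X$ and over the points of $Y$ of height $\le2$.

Let $B\subset Y$ be the non-Cohen--Macaulay locus of $X$. By what we just said, Proposition~\ref{prop:rigid} applies in dimension $d$ to $H$, with empty modulus and with the subsets
\[
B_H=H\cap\pi^{-1}(B\cup(K\cap Y)),\qquad Y_H=W_H=H\cap Y_P.
\]
The restrictions of $F$ and $F^0$ are systems on $H$. So $[F,G]-[F^0,G]$ is a sum of divisors of units along $Y_P$ on regularly embedded curves in $H$ which miss $B_H$. These are Cartier curves on $P$. They miss $\pi^{-1}(K\cap Y)$, so each of their fibers over $Y$ is empty or lies in the zero scheme of a nonzero form of degree $n-1$. The induction hypothesis finishes the proof.
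\end{proof}

\begin{thm}\label{thm:lci}
We have $\sR_0^{LW}(X,Y|D)=\sR_0(X,Y|D)$. Consequently
\begin{equation}\label{eq:dec}
\sR_0(S_X,Y_S)=\{(\alpha,\beta):\beta\in\sR_0(X,Y),\ \alpha-\beta\in\sR_0(X,Y|D)\},
\end{equation}
and $(\alpha,\beta)\mapsto(\alpha-\beta,\beta)$ induces an isomorphism
\begin{equation}\label{eq:sum}
\CH_0(S_X,Y_S)\cong\CH_0(X,Y|D)\oplus\CH_0(X,Y).
\end{equation}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:dec}, a cycle $\alpha$ is a Levine--Weibel relation with modulus exactly when $(\alpha,0)$ is a Levine--Weibel relation on the double. The double of $\P^1_X$ along $\P^1_D$ is $\P^1_{S_X}$. So Proposition~\ref{prop:push}, applied to $S_X$, gives
\[
\pi_*\sR_0^{LW}(\P^1_X,Y_P|\P^1_D)\subset\sR_0^{LW}(X,Y|D).
\]
By iteration the same holds for $P_n\to X$. Lemma~\ref{lem:embed} now gives the first assertion. The rest follows from Proposition~\ref{prop:dec}.
\end{proof}

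\section{The moving lemma}\label{sec:moving}
Let $(X,Y)$ be an ample pair of dimension $d$, and let $L$ be an ample line bundle. Closeness of functions at a closed point of a curve refers to the adic topology of its local ring.

\subsection{Classes of points of $Y$}
\begin{lem}\label{lem:local}
Let $\nu\colon C\to X$ be a curve over $(X,Y)$ which is lci at its generic points. Then $\divf_C(f)\in\sR_0(X,Y)$ for every $f\in\sO_{C,Y}^\times$ which is sufficiently close to $1$ at those points of $\nu^{-1}(Y)$ where $\nu$ is not lci.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:embed}, Proposition~\ref{prop:push} and Theorem~\ref{thm:lci}, we may assume $C\subset X$. Apply Lemma~\ref{lem:ci}, taking for $\Sigma$ the lci points of $\Sigma_C$. The ideal $\sJ$ is trivial at these points, so $f\in1+\sJ\sO_{C,Y}$ if $f$ is close enough to $1$ at the others. Then $\divf_C(f)=\divf_{C'}(t/t')$ is a relation by \eqref{eq:div} and Theorem~\ref{thm:pres}.
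\end{proof}

Let $\nu\colon C\to X$ be an integral curve over $(X,Y)$, and let $v$ be a regular point of $C$ lying over $Y\setminus X_\sing$. Choose $g_v\in\sO_{C,Y}$ which is a uniformizer at $v$ and is sufficiently close to $1$ at the other points of $\nu^{-1}(Y)$. Put
\[
\lambda(C,v)=\nu_*[v]-\divf_C(g_v)\in\CH_0(X,Y).
\]
The morphism $\nu$ is lci at $v$ and at the generic point, so this class is independent of $g_v$ by Lemma~\ref{lem:local}.

Suppose that $C$ is regular and that $f\in k(C)^\times$ is sufficiently close to $1$ at the points over $X_\sing$. Applying Lemma~\ref{lem:local} to $f\prod_vg_v^{-{\rm ord}_v(f)}$ gives
\begin{equation}\label{eq:recip}
\divf_C(f)|_{X\setminus Y}+\sum_{v\in\nu^{-1}(Y\setminus X_\sing)}{\rm ord}_v(f)\,\lambda(C,v)=0\quad\text{in }\CH_0(X,Y).
\end{equation}

\begin{lem}\label{lem:germ}
Let $R$ be a regular local ring of positive dimension and $0\ne h\in R$. There is a prime ${\mathfrak p}$ with $h\notin{\mathfrak p}$ such that $R/{\mathfrak p}$ is a discrete valuation ring.
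\end{lem}
\begin{proof}
If $\dim R=1$, take ${\mathfrak p}=0$. Otherwise let $a,b$ be part of a regular system of parameters. The elements $a+b^j$, $j\ge1$, generate distinct primes of height one, so one of them does not divide $h$. Pass to the quotient by it and use induction.
\end{proof}

\begin{prop}\label{prop:lambda}
For each $x\in Y\setminus X_\sing$ of height $d$ there is a class $\lambda(x)\in\CH_0(X,Y)$ such that $\lambda(C,v)=[k(v):k(x)]\,\lambda(x)$ whenever $\nu(v)=x$.
\end{prop}
\begin{proof}
\emph{Step 1: embedded curves.} By Lemma~\ref{lem:germ} there are integral curves $\Gamma\subset X$ over $(X,Y)$ which pass through $x$ and are regular there. We show that $\lambda(\Gamma,x)$ is the same for all of them, and we call it $\lambda(x)$.

Apply Lemma~\ref{lem:ci} to $\Gamma$, with $\Sigma$ consisting of $x$ and the generic point. As $\sJ$ is trivial at $x$, we may take $g_x\in1+\sJ\sO_{\Gamma,Y}$. By \eqref{eq:div} we get $\divf_\Gamma(g_x)=[s]-[s']$, where the entries $s_i,s_i'$ are sections of $L^{n_i}$. Here $s'$ is a system, while $V(s)\cap Y=\{x\}$ and $s$ generates $\fm_x$ at $x$.

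Let $b\colon\wt X\to X$ be the blow-up of $x$, with exceptional divisor $E$. Then $(\wt X,b^{-1}(Y))$ is an ample pair. The $s_i$ define sections $\wt s_i$ of $b^*L^{n_i}(-E)$ without a common zero on $E$. So $\wt s$ is a system, and
\[
\lambda(\Gamma,x)=[s']-([s]-[x])=[s']-b_*[\wt s].
\]
For two curves $\Gamma$ we can use the same degrees $n_i$, so large that the bundles $b^*L^{n_i}(-E)$ are ample. By Proposition~\ref{prop:rigid}, the two cycles $[s']$ are then equivalent on $(X,Y)$, and the two cycles $[\wt s]$ are equivalent on $(\wt X,b^{-1}(Y))$. The morphism $b$ is lci and is an isomorphism over $X\setminus Y$. Hence good curves over $(\wt X,b^{-1}(Y))$ are good over $(X,Y)$, and $b_*$ preserves relations. This proves the independence.

\emph{Step 2: a projective line.} Let $v$ be a closed point of $\P^1_X$ over $x$, and put $e=[k(v):k(x)]$. We claim that $\pi_*\lambda(v)=e\lambda(x)$. After exchanging the coordinates if necessary, $v$ is given by a monic irreducible polynomial in $k(x)[z]$. Take $\Gamma$ as in Step 1 and lift this polynomial to a monic $F\in\sO_{\Gamma,x}[z]$. Then $\sO_{\Gamma,x}[z]/(F)$ is a discrete valuation ring with uniformizer $g_x$. The closure of its spectrum is an integral curve $\Gamma_1\subset\P^1_X$ of degree $e$ over $\Gamma$, whose only point over $x$ is $v$. If $g_x$ is close enough to $1$ at the other points of $\Gamma\cap Y$, it computes both $\lambda(\Gamma,x)$ and $\lambda(\Gamma_1,v)$. The claim follows from
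\[
\pi_*\bigl([v]-\divf_{\Gamma_1}(g_x)\bigr)=e\bigl([x]-\divf_\Gamma(g_x)\bigr).
\]

\emph{Step 3: arbitrary curves.} By Lemma~\ref{lem:embed}, we may regard $v$ as a regular point of an integral curve $C'\subset P_n$, and $\lambda(C,v)$ is the push-forward of $\lambda(C',v)=\lambda(v)$. Now apply Step 2 to each of the $n$ projections.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moving}}
The first map is bijective by Theorem~\ref{thm:lci}. For the second, assume first that $D=\emptyset$. Define
\[
\phi\colon\sZ_0(X,X_\sing)\to\CH_0(X,Y)
\]
by $\phi([x])=[x]$ for $x\notin Y$ and $\phi([x])=\lambda(x)$ for $x\in Y$. By \eqref{eq:recip} and Proposition~\ref{prop:lambda}, $\phi$ kills $\divf_C(f)$ whenever $C$ is an integral regular curve over $(X,Y)$ and $f$ is sufficiently close to $1$ over $X_\sing$.

Apply Theorems~\ref{thm:lci} and~\ref{thm:pres} to $(X,X_\sing)$, with $W=Y$. They show that $\sR_0(X,X_\sing)$ is generated by cycles $\divf_C(f)$, where $C$ is a regularly embedded curve over $(X,Y)$ and $f\in\sO_{C,X_\sing}^\times$. By the Chinese remainder theorem, there is $f_0\in\sO_{C,Y}^\times$ as close to $f$ as we wish at the points of $C\cap X_\sing$. Then $\divf_C(f_0)\in\sR_0(X,Y)$. Also $\phi(\divf_C(f/f_0))=0$, by the previous paragraph applied to the normalizations of the components of $C_\red$.

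So $\phi$ factors through $\CH_0(X)$, and it is a left inverse of the canonical map. It is also a right inverse, because $\lambda(x)=[x]-\divf_\Gamma(g_x)$ maps to $[x]$ by Lemma~\ref{lem:local} for $(X,X_\sing)$.

For general $D$, apply this case to $S_X$. It shows that $\CH_0(S_X,Y_S)\to\CH_0(S_X)$ is bijective. The decomposition \eqref{eq:sum} is compatible with shrinking $Y$ to $X_\sing\cup D$. Hence the map on the first summands is bijective as well.\qed

\section{The exact sequence and applications}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $Y=X_\sing\cup D$, so that $Y_S=(S_X)_\sing$. It suffices to prove \eqref{eq:dec} and the bijectivity of $\CH_0(X,Y)\to\CH_0(X)$. Indeed, \eqref{eq:dec} gives \eqref{eq:sum}, under which $\iota_{+*}$ is the inclusion of the first summand and $\iota_-^*$ is the projection to the second. In case (a) the two statements are Theorems~\ref{thm:lci} and~\ref{thm:moving}.

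Now consider case (b). We may assume that $X$ is integral. Every regular curve over $(X,Y)$ is good. By normalizing components, we see that $\sR_0(X,Y|D)$ is generated by divisors on regular curves, and that it contains $\divf_C(f)$ for \emph{every} curve $C$ over $(X,Y)$ and every $f$ with modulus $D$. The same holds with empty modulus.

\emph{Local models.} Let $x\in X$. There is a proper birational morphism $q\colon X'\to X$ which is an isomorphism over a neighborhood $V$ of $x$, where $X'$ is integral and has an ample line bundle. To see this, choose a dominant affine morphism $X\to X_0$ with $X_0$ integral, separated and of finite type over $\Z$ \cite[Appendix~C]{TT}. Let $V_0$ be an affine neighborhood of the image of $x$. By Chow's lemma in the form \cite[Corollary~2.6]{Con}, there is a proper morphism $X_0'\to X_0$, an isomorphism over $V_0$, with $X_0'$ quasi-projective over $\Z$. Let $V$ be the inverse image of $V_0$, and let $X'$ be its closure in $X\times_{X_0}X_0'$. This is affine over $X_0'$, so it has an ample line bundle.

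We may shrink $V$ at will. Put $Y'=q^{-1}(Y\cup(X\setminus V))$ and $D'=q^*D$. Then $(X',Y')$ is an ample pair of dimension $d$, and $\sZ_0(X',Y')\subset\sZ_0(X,Y)$. A curve over $(X',Y')$ is proper and quasi-finite over $X$, so it is a curve over $(X,Y)$. Hence
\begin{equation}\label{eq:chow}
\sR_0(X',Y'|D')\subset\sR_0(X,Y|D),\qquad\sR_0(X',Y')\subset\sR_0(X,Y).
\end{equation}

\emph{Proof of \eqref{eq:dec}.} Let $\sR$ be the right side of \eqref{eq:dec}. Let $\nu\colon C\to X$ be a regular curve over $(X,Y)$ and $f\in\sO_{C,Y}^\times$. As $\Delta$ is flat, $C\times_XS_X$ is a good curve over $S_X$. It is the double of $C$ along $\nu^*D$. It carries the unit $(f,f)$, and also $(f,1)$ if $f$ has modulus $D$. Thus $\sR\subset\sR_0(S_X,Y_S)$.

Conversely, let $\nu\colon C\to S_X$ be good and $f\in\sO_{C,Y_S}^\times$. Let $x_1,\dots,x_r$ be the points of $Y$ in the image of $C$. For each $i$, choose a local model $(X_i',Y_i',D_i')$ at $x_i$ such that $\nu$ is lci over $V_i$ and $x_j\notin V_i$ for $j\ne i$. By Zariski's main theorem, $C|_{V_i}$ is a schematically dense open subscheme of a curve $C_i$ which is finite over the double of $X_i'$. Choose a function $g_i$ on $C_i$, a unit along $Y_i'$, which is sufficiently close to $f$ at the points over $x_i$ and to $1$ at the other points over $Y_i'$. By Lemma~\ref{lem:local}, $\divf_{C_i}(g_i)$ is a relation on the double of $X_i'$. By Theorem~\ref{thm:lci} and \eqref{eq:chow}, it lies in $\sR$.

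Regard $g_i$ as a rational function on $C$, equal to $1$ on the components which miss $C|_{V_i}$. The normalization of any other component maps to $C_i$, by properness. Hence $f/\prod_ig_i$ has modulus $D$ on the normalization of each component of $C_\red$. So its divisor lies in $\sR_0(X,Y|D)^{\oplus2}\subset\sR$. We conclude that $\divf_C(f)\in\sR$.

\emph{Proof that $\CH_0(X,Y)\cong\CH_0(X)$.} For regular curves, the classes $\lambda(C,v)$ and the formula \eqref{eq:recip} make sense on $X$, since such curves are good. An integral regular curve through $x$ lifts to the local model at $x$. So Proposition~\ref{prop:lambda} for that model, with \eqref{eq:chow}, gives classes $\lambda(x)\in\CH_0(X,Y)$ with the same property. As before, we obtain a map $\phi\colon\sZ_0(X,\emptyset)\to\CH_0(X,Y)$ which kills the divisors of all rational functions on integral curves not contained in $Y$. It is inverse to the canonical map once we know that these divisors generate all relations.

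Let then $\Gamma\subset Y$ be an integral curve with generic point $\eta$ of height $d-1$, and let $f\in k(\Gamma)^\times$. Lemma~\ref{lem:germ} gives an integral closed subscheme $T\not\subset Y$ containing $\Gamma$ such that $\sO_{T,\eta}$ is a discrete valuation ring. Let $\wt T$ be its normalization. Choose $a,b\in k(T)^\times$ such that $a$ is a uniformizer at $\eta$, $b$ lifts $f$, and both are units at the other height one points of $\wt T$ over $Y$. The divisors of the tame symbols $\partial_\zeta\{a,b\}$, taken over the height one points $\zeta$ of the excellent scheme $\wt T$, add up to zero \cite{Kato}. The term for $\eta$ is $\pm\divf_\Gamma(f)$, and the other terms over $Y$ vanish. So $\divf_\Gamma(f)$ is a sum of divisors on curves not contained in $Y$.\qed

\subsection{Proof of Corollary~\ref{cor:compare}}
(1) By Theorems~\ref{thm:lci} and~\ref{thm:pres}, it suffices to treat a cycle $\alpha=[s]-[s']$. If the field $k$ is infinite, apply the last part of Proposition~\ref{prop:rigid} with $T_1=X_\reg$, and discard isolated points of the curves. The remaining curves are regularly embedded, Cohen--Macaulay and generically regular, hence reduced.

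If $k$ is finite, let $\ell$ be a prime and apply this over the $\Z_\ell$-extension of $k$. The curves and functions which occur are defined over a finite subextension, of degree $\ell^m$ say. These models are reduced, and finite and lci over $X$. Pushing forward shows that $\ell^m\alpha$ lies in the required subgroup. Using two different primes, so does $\alpha$.

(2) Put $Y=D\cup A$. The curves in the statement are good over $(X,Y)$, because they are regular and map to $X_\reg$. Conversely, by Theorems~\ref{thm:lci} and~\ref{thm:pres} with $B=A$, the group $\sR_0(X,Y|D)$ is generated by divisors on curves which miss $A$. We may replace these by the normalizations of their reduced components. So the group described in (2) is $\CH_0(X,Y|D)$, which is $\CH_0(X|D)$ by Theorem~\ref{thm:moving}.

(3) Argue as in (2), using the last part of Proposition~\ref{prop:rigid} with $T_1=X_\reg$ and $T_2=(D_\red)_\reg$. The resulting curves are regular along $D$. Their components are therefore disjoint near $D$, and each has the stated properties.\qed

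\subsection{Proof of Corollary~\ref{cor:glue}}
Put $Y=S_\sing$ and $Y_i=Y\cap X_i=(X_i)_\sing\cup D$. Then $\sZ_0(S,Y)=\sZ_0(X_1,Y_1)\oplus\sZ_0(X_2,Y_2)$. Systems on $S$ restrict to systems on $X_2$. By Theorems~\ref{thm:pres} and~\ref{thm:lci}, the second projection maps $\sR_0(S,Y)$ into $\sR_0(X_2,Y_2)$.

Let $C\subset X_i$ be a regularly embedded curve over $(X_i,Y_i)$ and $f\in\sO_{C,Y_i}^\times$. Lift $d-1$ equations of $C$ in $X_i$ near $\Sigma_C$ to $S$. The proof of Lemma~\ref{lem:ci}(1), applied on $S$ to these lifts, gives a curve $C'=V(s_1,\dots,s_{d-1})\supset C$ over $(S,Y)$ with $C'\cap X_i=C$ near $\Sigma_C$. Extend $f$ by $1$ to $C'\cap X_i$, and lift the result to a unit $g$ of the semilocal ring of $S$ at $\Sigma_{C'}$. Writing $g$ as a ratio of sections, we see from \eqref{eq:div} and Theorem~\ref{thm:pres} that $\divf_{C'}(g)\in\sR_0(S,Y)$. Its $i$-th component is $\divf_C(f)$.

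For $i=2$, this shows that $\sR_0(S,Y)\to\sR_0(X_2,Y_2)$ is surjective. If $i=1$ and $f$ has modulus $D$, we can take $g\equiv1$ modulo $\sI_{X_2}$. Then the second component vanishes, so $\sR_0(X_1,Y_1|D)\oplus0\subset\sR_0(S,Y)$. These facts give the exact sequence with last term $\CH_0(X_2,Y_2)$, which is $\CH_0(X_2)$ by Theorem~\ref{thm:moving}.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}
By \cite[\S3]{Sch} there is a proper normal complex surface $X_0$ with trivial Picard group. It has no nonzero effective Cartier divisor. Let $u,v$ be parameters at a smooth point $o$. Blow up $o$, and then the two points given by the tangent directions $u=0$ and $v=0$. Call the result $X$. The exceptional locus is a chain of projective lines $E_1,E_0,E_2$, with nodes $x_i=E_0\cap E_i$.

Let $D\subset X$ be the closure of the strict transform of the germ $(v^2-u^3)(u^2-v^3)=0$. In the chart $u=ab$, $v=ab^2$, we have
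\[
v^2-u^3=a^2b^3(b-a),
\]
where $a=0$ defines $E_0$ and $b=0$ defines the other exceptional curve. The second branch is symmetric. So $D$ meets the chain only at $x_1$ and $x_2$, where it is smooth and transversal to both components. Put $Y=X_\sing\cup D$.

Let $\nu\colon C\to X$ be a good curve over $(X,X_\sing)$. The torsion sheaf $\nu_*\sO_C$ is a perfect complex, because $\nu$ is lci over $X_\sing$ and $X$ is regular elsewhere. Its determinant shows that the Weil divisor $\nu_*[C]$ is Cartier \cite{KM}. The image of this divisor in $X_0$ is effective and Cartier, hence zero. So \emph{every good curve maps into the chain}. In particular, a point of $D\cap X_\reg$ outside the chain is not equivalent in $\CH_0(X)$ to a cycle supported outside $D$.

It also follows that $\sR_0(X,Y|D)$ is generated by divisors on regular curves which miss $X_\sing$. Thus $\CH_0(X|D)$ is the group defined as in \cite{GKR}, and $\iota_{+*}$ is well defined by doubling such curves. Taking norms, we see that each element of $\sR_0(X,Y|D)$ has the form $\sum_i\divf_{E_i}(g_i)$ with $g_0(x_1)=g_0(x_2)=1$.

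Choose a coordinate $z$ on $E_0$ with $x_1=0$ and $x_2=\infty$. For $c\in\C^\times$ put $f_c=(z-c)/(z-1)$, so that $f_c(x_1)=c$ and $f_c(x_2)=1$. The map $c\mapsto\divf_{E_0}(f_c)$ is a homomorphism $\C^\times\to\CH_0(X|D)$. It is injective by the preceding description, because the curves $E_i\setminus D$ are disjoint.

Finally, let $C=\iota_+(E_0)\cup\iota_-(E_1\cup E_2)\subset S_X$. At a node, with coordinates $a,b$ as above, $C$ is defined by the non-zero-divisor $(a,b)\in\sO_X\times_{\sO_D}\sO_X$. So $C$ is a reduced Cartier curve, and it is again a nodal chain of three lines. The function equal to $f_c$ on $E_0$, to $c$ on $E_1$ and to $1$ on $E_2$ is a unit at both nodes. Its divisor is $\iota_{+*}\divf_{E_0}(f_c)$. Hence $\iota_{+*}$ kills the subgroup $\C^\times$.\qed

\medskip
One natural case is left undecided.

\begin{ques}
Does Theorem~\ref{thm:main} hold for a regular scheme $X$ without an ample line bundle when $D$ is not a Cartier divisor?
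\end{ques}

\begin{thebibliography}{99}
\bibitem{BK} F. Binda, A. Krishna, \emph{Zero cycles with modulus and zero cycles on singular varieties}, Compos. Math. 154 (2018), 120--187.
\bibitem{BKS} F. Binda, A. Krishna, S. Saito, \emph{Bloch's formula for 0-cycles with modulus and higher-dimensional class field theory}, J. Algebraic Geom. 32 (2023), 323--384.
\bibitem{BS} J. Biswas, V. Srinivas, \emph{Roitman's theorem for singular projective varieties}, Compos. Math. 119 (1999), 213--237.
\bibitem{Con} B. Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. 22 (2007), 205--257.
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GhK} M. Ghosh, A. Krishna, \emph{Zero-cycles on normal varieties}, arXiv:2012.11249.
\bibitem{GKR} R. Gupta, A. Krishna, J. Rathore, \emph{A decomposition theorem for 0-cycles and applications}, arXiv:2109.10037; Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024). Numbering refers to the arXiv version.
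\bibitem{Kato} K. Kato, \emph{Milnor $K$-theory and the Chow group of zero cycles}, Contemp. Math. 55, Part I (1986), 241--253.
\bibitem{KS} M. Kerz, S. Saito, \emph{Chow group of 0-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. 165 (2016), 2811--2897.
\bibitem{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. 39 (1976), 19--55.
\bibitem{Lev85} M. Levine, \emph{Torsion zero-cycles on singular varieties}, Amer. J. Math. 107 (1985), 737--757.
\bibitem{Lev26} M. Levine, \emph{Riemann--Roch for 0-cycles on a singular variety}, arXiv:2609.32599.
\bibitem{LW} M. Levine, C. Weibel, \emph{Zero cycles and complete intersections on singular varieties}, J. Reine Angew. Math. 359 (1985), 106--120.
\bibitem{Lud} M. L\"uders, \emph{Zero-cycles in families of rationally connected varieties}, arXiv:2211.04300.
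\bibitem{Sch} S. Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. 100 (1999), 317--321.
\bibitem{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.
\end{thebibliography}

\end{document}
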